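\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bu}{\mathbf u}
\newcommand{\bx}{\mathbf x}
\newcommand{\ba}{\mathbf a}
\newcommand{\bk}{\mathbf k}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\exc}{\operatorname{exc}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\codim}{\operatorname{codim}}

\title[Algebraic tori with moving targets of arbitrary growth]{A truncated second main theorem for algebraic tori\\ with moving targets of arbitrary growth}
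\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a second main theorem with truncation to level one for algebraic tori in which the moving target need not be small and the curve may meet the boundary. The curve is assumed to be multiplicatively independent modulo a natural differential field. The main step bounds the number of multiple zeros linearly in the height of the target and the number of boundary points. The two constants in this bound depend only on differential transcendence degrees, and both are best possible. For curves without zeros and differentially algebraic targets we obtain the inequality predicted by Vojta's conjecture.
\end{abstract}

\maketitle

\section{Introduction}

Vojta's dictionary \cite{Vo} pairs results on Diophantine approximation with results on value distribution. It turns the general abc conjecture into the following statement about entire curves (see \cite[Conjecture 23.4]{Vo2}).

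\begin{conjecture}\label{conj}
Let $D$ be a normal crossing divisor and $A$ an ample divisor on a smooth complex projective variety $X$. If $f:\CC\to X$ has Zariski dense image, then for every $\epsilon>0$
\[
T_{K_X+D,f}(r)\le_{\exc}N^{(1)}_f(D,r)+\epsilon T_{A,f}(r).
\]
\end{conjecture}

The subscript $\exc$ allows an exceptional set of radii of finite Lebesgue measure. The case of curves is Nevanlinna's theorem, and Guo, Hou and Xie \cite{GHX} have recently settled the case of surfaces. In higher dimension, Noguchi, Winkelmann and Yamanoi \cite{NWY} obtained truncation to level one in semi-abelian varieties. Ru and Wang \cite{RW}, extending \cite{GW}, treated curves in toric varieties whose multiplicities along the boundary are large in terms of $\epsilon$.

For slowly moving targets, the one-dimensional case is a theorem of Yamanoi \cite{Ya}. The case of tori is the main theorem of Guo, Sun and Wang \cite{GSW}, which rests on the GCD theorem of Levin and Wang \cite{LW}. They take entire functions $u_0,\dots,u_n$ \emph{without zeros} that are multiplicatively independent modulo small functions, and a form $G$ with \emph{small} coefficients and no repeated nonmonomial factor. They prove that
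\begin{equation}\label{gsw}
N_{G(\bu)}(0,r)-N^{(1)}_{G(\bu)}(0,r)\le_{\exc}\epsilon T_{\bu}(r),\qquad
(\deg G-\epsilon)T_{\bu}(r)\le_{\exc}N^{(1)}_{G(\bu)}(0,r),
\end{equation}
the second inequality when $G$ contains every pure power. In these works on tori, the height of the target and the boundary points must be small enough to be absorbed in $\epsilon T_{\bu}$. We remove both restrictions.

Throughout, $n\ge1$ and $\bu=(u_0,\dots,u_n)$ is a tuple of entire functions without common zeros, none identically zero. Let $\cB$ be the set of zeros of $u_0\cdots u_n$, and let $N_{\cB}(r)$ be its counting function, each point being counted once. Let
\[
G=\sum_I a_I\bx^I
\]
be a form of degree $d$ in $x_0,\dots,x_n$ with $M+1\ge2$ nonzero terms. We normalize it so that the $a_I$ are entire without common zeros. Write $T_G$ for the characteristic function of $\ba=(a_I)_I$, and put $T=T_{\bu}+T_G$. We write $N^*(r)$ for the counting function of the zeros of $G(\bu)$ outside $\cB$, and $N^{*(k)}(r)$ for its truncation to level $k$.

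Put $\omega_i=(u_i/u_0)'/(u_i/u_0)$. Let $K$ be the field generated over $\CC(z)$ by the $\omega_i$, the ratios $a_I/a_J$, and all their derivatives. Our hypothesis is
\begin{equation}\tag{H}\label{H}
\bu^{\alpha}\notin K\quad\text{for all nonzero }\alpha\in\ZZ^{n+1}\text{ with }\alpha_0+\dots+\alpha_n=0.
\end{equation}
Let $\rho\le M$ be the differential transcendence degree over $\CC$ of the ratios $a_I/a_J$, and set
\[
\kappa=\begin{cases}\rho+1&\text{if }\rho\ge1,\\ 0&\text{if }\rho=0,\end{cases}
\qquad
\sigma=\begin{cases}0&\text{if every $u_i/u_0$ is differentially algebraic},\\ 1&\text{otherwise}.\end{cases}
\]

Our first theorem bounds the number of multiple zeros, whose counting function is $N^{*(2)}-N^{*(1)}$.

\begin{theorem}\label{thm1}
Assume \eqref{H}, and assume that $G$ has no repeated nonmonomial factor over $K$. Then for every $\epsilon>0$
\begin{equation}\label{main}
N^{*(2)}(r)-N^{*(1)}(r)\le_{\exc}\kappa\,T_G(r)+\sigma N_{\cB}(r)+\epsilon T(r).
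\end{equation}
Moreover, if $\kappa$ and $\sigma$ are replaced by $M+1$ and $1$, then \eqref{H} is needed only for $\max_i|\alpha_i|\le L$, where $L$ depends only on $n$, $d$ and $\epsilon$.
\end{theorem}

The constants $\kappa$ and $\sigma$ do not depend on $\epsilon$, on the degree, or on the dimension. When all the data are differentially algebraic the right side is just $\epsilon T$, whatever the growth of the target. Applied to a product of two coprime square-free forms, the theorem also bounds the number of their common zeros along $\bu$.

The first application is the truncated second main theorem.

\begin{theorem}\label{thm2}
Under the hypotheses of Theorem \ref{thm1}, put $c=\binom{M+1}{2}+(M-1)\sigma$. Then for every $\epsilon>0$
\begin{equation}\label{smt1}
N^*(r)-N^{*(1)}(r)\le_{\exc}\big(M+1+(M-1)\kappa\big)T_G(r)+cN_{\cB}(r)+\epsilon T(r).
\end{equation}
If in addition $x_0^d,\dots,x_n^d$ all occur in $G$, then
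\begin{equation}\label{smt2}
d\,T_{\bu}(r)\le_{\exc}N^{*(1)}(r)+\big(M+(M-1)\kappa\big)T_G(r)+cN_{\cB}(r)+\epsilon T(r).
\end{equation}
The last assertion of Theorem \ref{thm1} applies to both inequalities.
\end{theorem}

In the setting of \cite{GSW}, the set $\cB$ is empty, $T_G=o(T_{\bu})$, and $K$ consists of small functions (with the usual allowance for exceptional radii). Their independence hypothesis then implies \eqref{H}, and Theorem \ref{thm2} gives \eqref{gsw}.

If $\cB$ is empty and $\rho=0$, then \eqref{smt2} reads
\[
d\,T_{\bu}(r)-MT_G(r)\le_{\exc}N^{(1)}_{G(\bu)}(0,r)+\epsilon T(r).
\]
This is exactly the inequality of Conjecture \ref{conj} for the curve $(\bu,\ba)$ in $X=\PP^n\times\PP^M$. Here $D$ is the universal hypersurface together with the coordinate hyperplanes of $\PP^n$, so that $K_X+D=\mathcal O(d,-M)$.

The constants in Theorem \ref{thm1} cannot be improved.

\begin{theorem}\label{thm3}
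\begin{enumerate}
\item[(a)] For each $\rho\ge1$, inequality \eqref{main} becomes false if $\kappa=\rho+1$ is replaced by a smaller number, even when $\cB$ is empty.
\item[(b)] It becomes false if $\sigma=1$ is replaced by a smaller number, even when $G$ has constant coefficients.
\item[(c)] For each $M\ge1$, inequality \eqref{smt2} becomes false if the coefficient of $T_G$ is replaced by a number less than $M$, even when $\cB$ is empty.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not prove that the constants in Theorem \ref{thm2} are optimal. For \eqref{smt2}, Conjecture \ref{conj} suggests $M$ and $1$. We reach the coefficient $M$ only when $\rho=0$ or $M=1$.

In general \eqref{H} is stronger than algebraic nondegeneracy, so our theorems do not contain those of \cite{GHX} and \cite{RW}. In Theorem \ref{thm1} it cannot be replaced by algebraic nondegeneracy. Indeed, for $\bu=(1,e^z)$ and $G=x_1-(e^z-\sin^2z)x_0$ we have $\kappa=\sigma=0$, but $G(\bu)=\sin^2z$.
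\end{remark}

As in \cite{CZ} and \cite{GSW}, we view multiple zeros as common zeros of $G$ and a derived form. We then replace the GCD theorem by an auxiliary differential polynomial that vanishes to high order at these points. The construction uses the fact that a typical monomial of large weight has nearly the same degree in the derivatives of each variable. This idea comes from Demailly's work on jet differentials \cite{De}. It also appears in \cite[\S\S1.4, 2]{GHX}, where it is credited in part to Cadorel and to OpenAI's work on Witt jets. The ideas of using several bases at once and of paying one simple pole for each boundary point appear there too.

In our situation the functions may satisfy arbitrary differential equations, and the auxiliary polynomial must remain nonzero modulo them. We therefore count inside the ring of functions itself, using standard monomials. We weight these as in Fristedt's model of random partitions \cite{Fr}, and compare with the free case by a simple instance of Harris's inequality \cite{Ha}.

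Section \ref{prelim} collects background, and Section \ref{lemmas} contains the counting lemmas. The three theorems are proved in Sections \ref{pf1}--\ref{pf3}.

\section{Preliminaries}\label{prelim}

\subsection{Nevanlinna theory}
We use the standard notation of \cite{Ru}. For a tuple $\mathbf f$ of entire functions without common zeros, put $\|\mathbf f\|=\max_i|f_i|$ and
\[
T_{\mathbf f}(r)=\int_0^{2\pi}\log\|\mathbf f(re^{i\vartheta})\|\,\frac{d\vartheta}{2\pi}+O(1).
\]
Jensen's formula says that the mean of $\log|f|$ on $|z|=r$ is $N_f(0,r)-N_f(\infty,r)+O(1)$. Consequently, if $c_1,c_2$ are nonzero linear combinations of the $f_i$, then $N_{c_1}(0,r)$ and $T_{c_1/c_2}(r)$ are at most $T_{\mathbf f}(r)+O(1)$.

We write $S(r)$ for any quantity that is $O(\log T(r)+\log r)$ outside a set of finite measure. By \eqref{H}, the function $u_1/u_0$ is not rational. Hence $\log r=o(T(r))$, and $S(r)=o(T(r))$ outside such a set. We use the lemma on the logarithmic derivative in the following form.

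\begin{lemma}\label{ldl}
If $f\not\equiv0$ is meromorphic and $T_f(r)=O(T(r))$, then $m_{f^{(j)}/f}(\infty,r)=S(r)$ for every $j\ge1$.
\end{lemma}

\subsection{Basic results}
We use two standard facts on differential fields of characteristic zero \cite[Chapter II]{Ko}. Differential transcendence degree is additive in towers. Also, an extension that is differentially generated by finitely many differentially algebraic elements is finitely generated as a field.

Let $D$ now denote the derivation of $K[x_0,\dots,x_n]$ that extends $d/dz$ and satisfies $Dx_i=\omega_ix_i$. For a form $P$ put $P[\bu]=P(1,u_1/u_0,\dots,u_n/u_0)$. Then
\[
(P[\bu])'=(DP)[\bu].
\]
Part (a) of the next lemma is the Kolchin--Ostrowski argument, and part (b) is essentially \cite[Lemma 3.1]{GSW}.

\begin{lemma}\label{alg}
Assume \eqref{H} for $\max_i|\alpha_i|\le L$. Let $P\in K[x_0,\dots,x_n]$ be a nonzero form of degree at most $L$.
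\begin{enumerate}
\item[(a)] $P[\bu]\not\equiv0$.
\item[(b)] If $P$ is square-free and has no monomial factor, then $P$ and $DP$ are coprime.
\end{enumerate}
\end{lemma}

\begin{proof}
First, a nonzero form $Q$ of degree at most $L$ with $DQ\in KQ$ has only one term. Indeed, if $c_1\bx^I$ and $c_2\bx^J$ were two of its terms, then $c_1\bu^I/(c_2\bu^J)$ would have logarithmic derivative zero. This would give $\bu^{I-J}\in K$.

For (a), take a counterexample $P$ with the fewest terms, scaled so that some $\bx^I$ has coefficient $1$. The form $DP-(\sum_iI_i\omega_i)P$ has fewer terms and vanishes along $\bu$, so it is zero. Hence $P=\bx^I$, which is absurd.

For (b), let $Q$ be a common irreducible factor. As $P$ is square-free, $Q$ divides $DQ$. Comparing degrees gives $DQ\in KQ$, so $Q$ is a monomial, a contradiction.
\end{proof}

\section{Main Lemmas}\label{lemmas}

Let $V$ be a finite-dimensional complex vector space of meromorphic functions. For $m\ge0$, let $R_m$ be the $\CC$-span of the products
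\[
v_1^{(j_1-1)}\cdots v_k^{(j_k-1)},\qquad k\ge0,\quad v_i\in V,\quad j_i\ge1,\quad j_1+\dots+j_k\le m.
\]
Put $R_m=0$ for $m<0$, $h_m=\dim R_m$, and $R=\bigcup_mR_m$. Then $R_mR_{m'}\subset R_{m+m'}$, and differentiation maps $R_m$ into $R_{m+1}$.

For an integer $L\ge2$ and a sequence $(c_m)$ we write
\[
q=e^{-1/L},\qquad \Delta=L\log L,\qquad \langle c_m\rangle=\sum_{m\ge0}c_mq^m.
\]
The number $\langle h_m\rangle$ is positive and at most $(1-q)^{-1}\prod_{j\ge1}(1-q^j)^{-\dim V}<\infty$.

\begin{definition}
A \emph{frame} $\cF$ is a list of pairs $(v_i,\theta_i)\in V\times V$, $1\le i\le s$, such that the $v_i$ span $V$. Some of the pairs are \emph{marked}. The \emph{variables} of $\cF$ are symbols $y_{ij}$, for $1\le i\le s$ and $j\ge1$. The variable $y_{ij}$ has \emph{weight} $j$ and \emph{value}
\[
\Big(\frac{d}{dz}+\theta_i\Big)^{j-1}v_i\in R_j.
\]
It is marked if the $i$th pair is. For $\lambda>0$, let $R_m(\cF,\lambda)$ be the span of the values of the monomials that have weight at most $m$ and degree at most $\lambda\Delta$ in the marked variables.
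\end{definition}

The value of $y_{ij}$ differs from $v_i^{(j-1)}$ by a sum of products of total weight $j$ that involve only derivatives of order less than $j-1$. By induction on $j$, the values of all the monomials of weight at most $m$ span $R_m$. Our aim is to show that $R_m(\cF,\lambda)$ is, on average, almost all of $R_m$.

Call a set of monomials \emph{closed} if it contains all divisors of its members. Write $\deg_Y$ for the degree in a set $Y$ of variables, and put
\[
\gamma_j=\frac{1-q^j}{1-q^{j-1/2}}\ge1.
\]

\begin{lemma}\label{compare}
For a closed set $\Gamma$ of monomials and a set $Y$ of variables,
\[
\sum_{\mu\in\Gamma}q^{\wt\mu-\frac12\deg_Y\mu}\le\prod_{y\in Y}\gamma_{\wt y}\cdot\sum_{\mu\in\Gamma}q^{\wt\mu}.
\]
Moreover,
\begin{equation}\label{gamma}
\log\gamma_j\le\frac1{2j-1},\qquad \sum_{j\le L}\frac1{2j-1}\le1+\frac12\log L,\qquad \sum_{j>L}\log\gamma_j\le1.
\end{equation}
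\end{lemma}

\begin{proof}
Add the variables to $Y$ one at a time; monotone convergence handles infinite $Y$. Let $y$ have weight $j$. Once the exponents of the other variables are fixed, the exponents of $y$ allowed by $\Gamma$ form an interval $0\le i<k$, where $0\le k\le\infty$. The first assertion therefore follows from
\[
\sum_{i<k}q^{(j-1/2)i}\le\frac{1-q^{jk}}{1-q^{j-1/2}}=\gamma_j\sum_{i<k}q^{ji}.
\]
With $x=(j-\frac12)/L$ we have
\[
\log\gamma_j\le\gamma_j-1=\frac{1-q^{1/2}}{e^x-1}\le\frac1{2L(e^x-1)}.
\]
Since $e^x-1\ge\max(x,x^2/2)$, this is at most both $1/(2j-1)$ and $L/(j-\frac12)^2$. Now \eqref{gamma} follows by summation.
\end{proof}

\begin{lemma}\label{box}
Suppose that the entries of the marked pairs of $\cF$ generate a differential field $E$ of differential transcendence degree at most $\rho$ over $\CC$. For every $\eta>0$ there are integers $k\ge2$ and $t$ with the following property. Let $J\ge1$, and let $Y$ be a set of marked variables of weight at most $J$. If the monomials in $Y$ with all exponents less than $k$ have linearly independent values, then
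\[
\#Y\le(\rho+\eta)J+t.
\]
\end{lemma}

\begin{proof}
Choose a differential transcendence basis of $E$. The field $E$ is generated by this basis, its derivatives, and finitely many further elements, among which we include the entries of the marked pairs. The derivatives of these further elements are rational functions of them and of the derivatives of the basis up to some order $j_0$. Let $Q$ be a common denominator.

Let $f_1,\dots,f_t$ consist of the further elements, the derivatives of the basis of orders $0,\dots,j_0$, and $1/Q$. Let $w_l$ run through the derivatives of the basis of order $j_0+1$; there are at most $\rho$ of these. Each $f_i'$ is then a polynomial in the $f$'s and the $w$'s, of degree at most some $c_0\ge1$.

Give $f_i$ weight $1$ and $w_l^{(j-1)}$ weight $j$. Differentiation raises this weight by at most $c_0$. So the value of a marked variable $y_{ij}$ is a polynomial of weight at most $c_0j$ in the $f$'s and the $w_l^{(j'-1)}$ with $j'\le j$.

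Since $\#Y\le sJ$, the $k^{\#Y}$ independent values in the statement lie in the span of the monomials of weight at most $c_0ksJ^2$ in the $f$'s and the $w_l^{(j-1)}$, $j\le J$. Put $\beta=1/(kJ)$, and note that $1-e^{-x}\ge x/2$ for $0\le x\le1$. The number of these monomials is at most
\[
e^{\beta c_0ksJ^2}(1-e^{-\beta})^{-t}\prod_{j\le J}(1-e^{-\beta j})^{-\rho}
\le e^{c_0sJ}(2kJ)^t\Big(\frac{(2kJ)^J}{J!}\Big)^{\rho}\le C^Jk^{\rho J+t},
\]
where $C$ is independent of $k$ and $J$. It suffices to choose $k$ with $\log C\le\eta\log k$.
\end{proof}

\begin{lemma}\label{typical}
Let $\cF$ be a frame and $\lambda>0$, and put $\delta(\cF,\lambda)=\langle h_m-\dim R_m(\cF,\lambda)\rangle/\langle h_m\rangle$.
\begin{enumerate}
\item[(a)] Suppose that $\cF$ has $s_0$ marked pairs, and that $y_{i2}$ has nonzero value for at most $\rho$ of them. Then
\[
\delta(\cF,\lambda)\le e^{3s_0}L^{(\rho-\lambda)/2}.
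\]
\item[(b)] Under the hypothesis of Lemma \ref{box}, if $\lambda>\rho$, then $\delta(\cF,\lambda)\to0$ as $L\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Order the monomials first by weight and then lexicographically. Call a monomial \emph{standard} if its value is not a linear combination of values of smaller monomials. The order is compatible with multiplication, so the set $\Sigma$ of standard monomials is closed. The values of the standard monomials of weight at most $m$ form a basis of $R_m$. Hence
\[
\langle h_m\rangle=\frac{Z}{1-q},\qquad\text{where } Z=\sum_{\mu\in\Sigma}q^{\wt\mu}.
\]
Let $Y$ be the set of marked variables. The codimension of $R_m(\cF,\lambda)$ in $R_m$ is at most the number of $\mu\in\Sigma$ with $\wt\mu\le m$ and $\deg_Y\mu>\lambda\Delta$. Each such $\mu$ satisfies $q^{-\frac12\deg_Y\mu}\ge L^{\lambda/2}$. Therefore
\begin{equation}\label{markov}
\delta(\cF,\lambda)\le L^{-\lambda/2}\,Z^{-1}\sum_{\mu\in\Sigma}q^{\wt\mu-\frac12\deg_Y\mu}.
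\end{equation}

(a) A variable with value zero divides no standard monomial, so we may delete it from $Y$. If $y_{i2}$ has value zero, so has $y_{ij}$ for all $j\ge2$. There remain at most $s_0$ variables of weight $1$ and at most $\min(\rho,s_0)$ of each higher weight. Lemma \ref{compare} now gives the bound.

(b) Fix $\eta>0$ with $\rho+\eta<\lambda$, and take $k$ and $t$ from Lemma \ref{box}. For $\mu\in\Sigma$, let $Y(\mu)$ be the set of marked variables of weight at most $L$ whose exponent in $\mu$ is at least $k$. All divisors of $\mu$ are standard, so their values are linearly independent. Thus, for every $J$, the set $Y(\mu)$ contains at most $(\rho+\eta)J+t$ variables of weight at most $J$. Partial summation and \eqref{gamma} give
\[
\sum_{y\in Y(\mu)}\log\gamma_{\wt y}\le t+(\rho+\eta)\Big(1+\frac12\log L\Big).
\]

Partition $\Sigma$ according to the set $Y(\mu)$ and the exponents of the other marked variables of weight at most $L$. Each class has the form $\mu_0\Gamma$. Here $\mu_0$ is the product of the $y^k$, $y\in Y(\mu)$, and of the prescribed powers, so that $\deg_Y\mu_0\le ksL$. The set $\Gamma$ is closed, and it involves only the variables in $Y(\mu)$, the variables of weight greater than $L$, and the unmarked variables. By Lemma \ref{compare},
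\[
\sum_{\mu\in\mu_0\Gamma}q^{\wt\mu-\frac12\deg_Y\mu}\le e^{ks/2+s+t+\rho+\eta}\,L^{(\rho+\eta)/2}\sum_{\mu\in\mu_0\Gamma}q^{\wt\mu}.
\]
Summing over the classes and using \eqref{markov}, we get $\delta(\cF,\lambda)=O(L^{(\rho+\eta-\lambda)/2})$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{pf1}

Removing the monomial factors of $G$ changes neither $K$, $M$, $T_G$ nor the zeros outside $\cB$. So we assume that $G$ is square-free and has no monomial factor. By Lemma \ref{alg}, $G(\bu)\not\equiv0$. Let $\Lambda$ be the set of its multiple zeros outside $\cB$. The counting function of this set is $N_\Lambda=N^{*(2)}-N^{*(1)}$.

Fix $0<\epsilon\le1/4$. The integer $L\ge d^2+d$ will be chosen large. The letter $C$ denotes constants that depend only on $n$ and $d$.

\subsection*{Step 1: the space $V$}
For each $p\in\CC$, the form $\sum a_I(p)\bx^I$ is nonzero. Countably many hypersurfaces do not cover $\CC^{n+1}$, so there is $\xi\in\CC^{n+1}$ such that the entire function $a=\sum a_I\xi^I$ has no zero in $\Lambda\cup\cB\cup\{0\}$. In the same way choose a linear combination $b$ of the $a_I$ with no zero in $\Lambda\cup\cB\cup\{0\}\cup a^{-1}(0)$. We may arrange that $g=b/a$ is nonconstant, unless all $a_I/a$ are constant. Put $\theta=g'/g$.

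The span $U$ of the $a_I/a$ contains $1$ and $g$. It is spanned by $1,g,f_1,\dots,f_{M-1}$ for suitable $f_l\in U$. We apply Section \ref{lemmas} to
\[
V=U+\CC\theta+\CC\omega_1+\dots+\CC\omega_n\subset K.
\]
Every element of $R$ is holomorphic outside the three disjoint sets $a^{-1}(0)$, $b^{-1}(0)$ and $\cB$. In particular it is holomorphic on $\Lambda$.

\subsection*{Step 2: the frames}
We use one kind of frame for each of these three sets. Recall that $(\frac d{dz}+\frac{f'}{f})^jv=f^{-1}(fv)^{(j)}$.

\emph{The frame $\cF_a$.} The marked pairs are $(v,-\theta)$ for $v=-\theta,g,f_1,\dots,f_{M-1}$. The unmarked pairs are $(1,0)$ and the $(\omega_i,0)$. Every marked variable has a value of the form
\begin{equation}\label{valueA}
\frac ba\Big(\frac{c_1}{b}\Big)^{(j)},\qquad j\ge0,
\end{equation}
where $c_1$ is a linear combination of the $a_I$. For $v=-\theta$ one takes $c_1=a$. Put $\lambda_a=\rho+\epsilon$.

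\emph{The frame $\cF_b$.} The only marked pair is $(\theta,\theta)$, whose variables have the values $g^{(j)}/g$. The unmarked pairs are the $(a_I/a,0)$ and the $(\omega_i,0)$. At a zero $p$ of $b$, the unmarked variables are holomorphic, and the marked ones have poles of order at most $\ord_pb$. Put $\lambda_b=\min(\rho,1)+\epsilon$.

\emph{The frames $\cF_{\bk}$.} For each nonzero $\bk\in\ZZ^n$, choose $i$ with $k_i\ne0$ and put $\omega=\omega_i/k_i$. The only marked pair is $(\omega,\omega)$. The unmarked pairs are $(\theta,0)$, the $(a_I/a,0)$ and the $(\omega_l-k_l\omega,0)$. Put $\lambda_{\bk}=\sigma+\epsilon|\bk|$, where $|\bk|=\sum_l|k_l|$.

For $p\in\cB$ let $\bk(p)=(\ord_p(u_l/u_0))_{1\le l\le n}$. This vector is nonzero, because the $u_l$ have no common zero. Suppose that $\bk(p)=\bk$. Then the unmarked variables of $\cF_{\bk}$ are holomorphic at $p$. Also $\omega=f'/f$ near $p$, where $f$ has a simple zero at $p$. So the marked variables have the values $f^{(j)}/f$, with at most simple poles at $p$.

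Now define
\[
R_m^*=R_m(\cF_a,\lambda_a)\cap R_m(\cF_b,\lambda_b)\cap\bigcap_{\bk\ne0}R_m(\cF_{\bk},\lambda_{\bk}).
\]
By Lemma \ref{typical}(b), both $\delta(\cF_a,\lambda_a)$ and $\delta(\cF_b,\lambda_b)$ tend to $0$ as $L\to\infty$. The same holds for $\delta(\cF_{\bk},\lambda_{\bk})$ for each fixed $\bk$, by part (a) if $\sigma=1$ and by part (b) if $\sigma=0$. For $|\bk|\ge2/\epsilon$, part (a) gives in both cases
\[
\delta(\cF_{\bk},\lambda_{\bk})\le e^3L^{-\epsilon|\bk|/4}.
\]
Hence the sum of all these numbers tends to $0$. The codimension of an intersection is at most the sum of the codimensions, so for large $L$
\begin{equation}\label{unknowns}
\langle\dim R_m^*\rangle\ge\tfrac12\langle h_m\rangle.
\end{equation}

\subsection*{Step 3: the cost of vanishing on $\Lambda$}
Let $\mathcal P_m$ be the $\CC$-vector space of forms of degree $L$ with coefficients in $R_m$. Then $D\mathcal P_m\subset\mathcal P_{m+1}$. Let $e_m$ be the codimension in $\mathcal P_m$ of the subspace of forms $P$ such that $P[\bu]$ vanishes on $\Lambda$. We claim that
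\begin{equation}\label{cost}
e_m\le CL^{n-2}h_{m+L}+CL^{n-1}(h_{m+L}-h_{m+L-3d}).
\end{equation}

Choose linear coordinates $t_0,\dots,t_n$ on $\CC^{n+1}$ in which $\xi=(0,\dots,0,1)$. The form $G_1=G/a$ is monic of degree $d$ in $t_n$ and has coefficients in $R_1$. The form $DG_1$ has coefficients in $R_2$. Let $H$ be their resultant with respect to $t_n$, both being taken with formal degree $d$. It is a form of degree $d^2$ in $t_0,\dots,t_{n-1}$ with coefficients in $R_{3d}$, and it is nonzero by Lemma \ref{alg}(b).

Both $G_1[\bu]$ and its derivative $(DG_1)[\bu]$ vanish on $\Lambda$. Since $H$ lies in the ideal generated by $G_1$ and $DG_1$ in $R[t_0,\dots,t_n]$, the function $H[\bu]$ also vanishes on $\Lambda$.

Divide $P\in\mathcal P_m$ by $G_1$. This takes at most $L$ steps, each of which raises the index of the space containing the coefficients by at most $1$. So the remainder is $\sum_{i<d}t_n^iP_i$, where $P_i$ is a form of degree $L-i$ in $t_0,\dots,t_{n-1}$ with coefficients in $R_{m+L}$. It depends linearly on $P$. If each $P_i$ is $H$ times a form with coefficients in $R_{m+L-3d}$, then $P[\bu]$ vanishes on $\Lambda$. Multiplication by $H$ is injective, and hence
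\[
e_m\le\sum_{i<d}\left(\binom{L-i+n-1}{n-1}h_{m+L}-\binom{L-i-d^2+n-1}{n-1}h_{m+L-3d}\right).
\]
This proves \eqref{cost}.

\subsection*{Step 4: the auxiliary form}
The sequence $(h_m)$ is nonnegative and nondecreasing. So for $j\ge0$
\[
\langle h_{m+j}\rangle\le q^{-j}\langle h_m\rangle,\qquad
\langle h_{m+j}-h_{m+j-3d}\rangle\le q^{-j}(1-q^{3d})\langle h_m\rangle\le\frac{3d}{L}q^{-j}\langle h_m\rangle.
\]
As $q^{-L}=e$, inequality \eqref{cost} gives $\langle e_{m+i}\rangle\le CL^{n-2}q^{-i}\langle h_m\rangle$. Put
\[
\ell=\lfloor(1-\epsilon)\Delta\rfloor.
\]
Then $\sum_{i<\ell}q^{-i}\le Lq^{-\ell}\le L^{2-\epsilon}$. By \eqref{unknowns}, for large $L$ we get
\[
\Big\langle\sum_{i<\ell}e_{m+i}\Big\rangle\le CL^{n-\epsilon}\langle h_m\rangle<\Big\langle\binom{L+n}{n}\dim R_m^*\Big\rangle.
\]
Hence $\sum_{i<\ell}e_{m+i}<\binom{L+n}{n}\dim R_m^*$ for some $m$. For this $m$ there is a nonzero form $P$ of degree $L$, with coefficients in $R_m^*$, such that $(D^iP)[\bu]$ vanishes on $\Lambda$ for all $i<\ell$.

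Thus $P[\bu]$ vanishes to order at least $\ell$ at each point of $\Lambda$. It is not identically zero, by Lemma \ref{alg}(a). From now on $L$, $m$ and $P$ are fixed.

\subsection*{Step 5: Jensen's formula}
Put $A=\lfloor\lambda_a\Delta\rfloor$ and
\[
\Psi=a^AP(u_0,\dots,u_n)=a^Au_0^L\,P[\bu]\not\equiv0.
\]
We have $N_\Psi(0,r)\ge\ell N_\Lambda(r)$.

To bound the poles of $\Psi$, we express the coefficients of $P$ in the appropriate frame. By \eqref{valueA}, there is no pole at a zero of $a$. At a zero $p$ of $b$ the order of the pole is at most $\lambda_b\Delta\ord_pb$. At $p\in\cB$ it is at most $(\sigma+\epsilon|\bk(p)|)\Delta$. The counting function of $\cB$ with the weights $|\bk(p)|$ counts the zeros and poles of the $u_l/u_0$, so it is at most $2nT_{\bu}(r)+O(1)$. Therefore
\begin{equation}\label{poles}
N_\Psi(\infty,r)\le\Delta\big(\lambda_bT_G(r)+\sigma N_{\cB}(r)+2n\epsilon T_{\bu}(r)\big)+O(1).
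\end{equation}

To bound the size of $\Psi$, we use $\cF_a$ again. A nonzero value \eqref{valueA}, multiplied by $a$, equals $c_1f^{(j)}/f$ with $f=c_1/b$. Both $|c_1|$ and $|a|$ are $O(\|\ba\|)$. The values of the unmarked variables are polynomials in the functions $f^{(j)}/f$ with $f=u_i/u_0$. It follows that
\[
\log|\Psi|\le A\log\|\ba\|+L\log\|\bu\|+O\Big(1+\sum\log^+|f^{(j)}/f|\Big),
\]
where the sum is finite and each $f$ satisfies $T_f=O(T)$. Jensen's formula and Lemma \ref{ldl} give
\[
N_\Psi(0,r)-N_\Psi(\infty,r)\le\lambda_a\Delta\,T_G(r)+LT_{\bu}(r)+S(r).
\]
We add \eqref{poles} and use $\lambda_a+\lambda_b=\kappa+2\epsilon$ to obtain
\[
\ell N_\Lambda(r)\le\Delta\big(\kappa T_G(r)+\sigma N_{\cB}(r)+(2n+2)\epsilon T(r)\big)+LT_{\bu}(r)+S(r).
\]
We may suppose that $L$ was chosen so large that $\Delta/\ell\le1+3\epsilon$ and $L/\ell\le\epsilon$. Since $\kappa\le M+1$ and $N_{\cB}\le(n+1)T_{\bu}+O(1)$, we conclude that
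\[
N_\Lambda(r)\le_{\exc}\kappa T_G(r)+\sigma N_{\cB}(r)+C\epsilon T(r).
\]
After a change of $\epsilon$, this is \eqref{main}.

For the last assertion, take $\lambda_a=M+\epsilon$, $\lambda_b=1+\epsilon$ and $\sigma=1$. The frame $\cF_a$ has $M+1$ marked pairs, and for the pair $(g,-\theta)$ the variable of weight $2$ has value $g'-\theta g=0$. So Lemma \ref{typical}(a) alone gives \eqref{unknowns}. All the conditions on $L$ then depend only on $n$, $d$ and $\epsilon$. Hypothesis \eqref{H} was used only in Lemma \ref{alg}, for forms of degree at most $L$, and to ensure that $u_1/u_0$ is not rational. \qed

\section{Proof of Theorem \ref{thm2}}\label{pf2}

Cartan's method \cite{Ca} gives truncation to level $M$, and Theorem \ref{thm1} lowers the level to one through
\begin{equation}\label{lower}
N^{*(M)}(r)\le N^{*(1)}(r)+(M-1)\big(N^{*(2)}(r)-N^{*(1)}(r)\big).
\end{equation}

Put $b_I=a_I\bu^I$ and $B=G(\bu)=\sum_Ib_I$. The $b_I$ are linearly independent by Lemma \ref{alg}(a), so their Wronskian $W$ is a nonzero entire function. It does not change when one $b_J$ is replaced by $B$.

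The quotient of a Wronskian by the product of its functions is unchanged when all of them are divided by a common function. Dividing by one of the $b_I$ and applying Lemma \ref{ldl}, we find a function $\Theta\ge1$ such that $\log\Theta$ has mean $S(r)$ on $|z|=r$ and
\begin{equation}\label{size}
|W|\le\Theta\prod_I|b_I|,\qquad |W|\le\Theta\,|B|\prod_{I\ne J}|b_I|\quad\text{for every }J.
\end{equation}
Expanding the determinant shows that at every point $p$, and for every $J$,
\begin{gather}
\ord_pW\ge\ord_pB-M,\qquad \ord_pW\ge\sum_I\ord_p\bu^I-\binom{M+1}2,\label{ord1}\\
\ord_pW\ge\ord_pB+\sum_{I\ne J}\ord_p\bu^I-\binom{M+1}2.\label{ord2}
\end{gather}

The first inequality in \eqref{size} gives
\[
N_W(0,r)\le(M+1)T_G(r)+\sum_IN_{\bu^I}(0,r)+S(r).
\]
Use the first bound of \eqref{ord1} outside $\cB$ and the second on $\cB$. This yields
\[
N^*(r)-N^{*(M)}(r)\le(M+1)T_G(r)+\binom{M+1}2N_{\cB}(r)+S(r).
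\]
Together with \eqref{lower} and Theorem \ref{thm1}, this proves \eqref{smt1}.

Now suppose that all the pure powers occur in $G$. At each point, apply the second inequality in \eqref{size} with $\bx^J=x_j^d$, where $|u_j|=\|\bu\|$. We get
\[
|W|\,\|\bu\|^d\le\Theta\,|B|\,\|\ba\|^M\prod_I|\bu^I|.
\]
By Jensen's formula,
\[
d\,T_{\bu}(r)\le MT_G(r)+\Big(N_B(0,r)+\sum_IN_{\bu^I}(0,r)-N_W(0,r)\Big)+S(r).
\]
A point $p\notin\cB$ enters the bracket with multiplicity at most $\min(\ord_pB,M)$, by \eqref{ord1}. A point $p\in\cB$ enters with multiplicity at most $\binom{M+1}2$, by \eqref{ord2} with $\bx^J=x_j^d$ and $u_j(p)\ne0$. Hence
\[
d\,T_{\bu}(r)\le N^{*(M)}(r)+MT_G(r)+\binom{M+1}2N_{\cB}(r)+S(r).
\]
Now \eqref{smt2} follows from \eqref{lower} and Theorem \ref{thm1}. This argument used \eqref{H} only for $\max_i|\alpha_i|\le d$, so the last assertion holds as well. \qed

\section{Proof of Theorem \ref{thm3}}\label{pf3}

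We need differentially independent entire functions of exponential type, and we recall a classical construction. Choose numbers $\tau_{kj}\in(0,1)$, for $k\ge0$ and $j\ge1$, that are linearly independent over $\mathbb Q$. Put
\[
\phi_k(z)=\sum_{j\ge1}2^{-j}e^{\tau_{kj}z}.
\]

Let $Q$ be a nonzero differential polynomial with constant coefficients. Let $Q_0$ be one of its nonzero multihomogeneous parts, of degree $d_k$ in the $k$th variable. For each $k$ choose $d_k$ distinct frequencies of $\phi_k$. In $Q(\phi_0,\phi_1,\dots)$, the exponential whose frequency is the sum of all the chosen ones comes only from $Q_0$. Up to a nonzero factor, its coefficient is a fixed nonzero polynomial in the chosen frequencies, namely the symmetrized symbol of $Q_0$. Each $\phi_k$ has infinitely many frequencies, so some choice makes this coefficient nonzero. On the imaginary axis we have an absolutely convergent Fourier series, and therefore $Q(\phi_0,\phi_1,\dots)\not\equiv0$.

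Put $t=e^{z^2}$, so that $T_t(r)=r^2/\pi$. The field $F=\CC(z,e^z,t)$ is differentially algebraic over $\CC$. Hence the $\phi_k$ are also differentially independent over $F$.

\emph{Proof of} (a). Put $\phi_{-1}=\phi_\rho$ and
\[
\bu=(1,\;t^{\rho+1},\;te^z),\qquad a_k=e^{-kz}(t\phi_k-\phi_{k-1})\quad(0\le k\le\rho).
\]
Let $\gamma$ be a greatest common divisor of the entire functions $a_k$, and let
\[
G=\gamma^{-1}(x_1-x_0)\sum_{k=0}^{\rho}a_kx_0^{\rho-k}x_2^k.
\]
The $a_k$ are obtained from $\phi_0,\dots,\phi_\rho$ by an $F$-linear substitution, which is invertible because $t^{\rho+1}\ne1$. So $a_1/a_0,\dots,a_\rho/a_0$ are differentially independent over $F$. It follows that $G$ is square-free, that its coefficient ratios have differential transcendence degree $\rho$, and that $K\cap F=\CC(z)$. No nontrivial monomial in $t^{\rho+1}$ and $te^z$ is rational, so \eqref{H} holds.

The sum defining $G(\bu)$ telescopes, and we find
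\[
G(\bu)=\gamma^{-1}\phi_\rho\,(t^{\rho+1}-1)^2.
\]
Every zero of $\gamma$ is a zero of $\phi_0^2-\phi_1\phi_{-1}$, which is a nonzero function of exponential type. The zeros of $t^{\rho+1}-1$ are simple, apart from the origin. Consequently
\[
N^{*(2)}(r)-N^{*(1)}(r)\ge(\rho+1)\frac{r^2}{\pi}-O(r),\qquad T_G(r)\le\frac{r^2}{\pi}+O(r),\qquad T(r)=O(r^2).
\]
Since $\cB$ is empty, this proves (a).

\emph{Proof of} (b). Take $\bu=(1,u)$ with $u=\cos\phi_0$, and take $G=x_0^2-x_1^2$. The function $u$ is differentially transcendental over $\CC(z)$, since $\phi_0$ is. Every element of $K$ is a rational function of $z,u,u',\dots$ that is homogeneous of degree $0$ in $u,u',\dots$. So no nonzero power of $u$ lies in $K$, and \eqref{H} holds.

We have $G(\bu)=\sin^2\phi_0$. Its zeros are the points where $e^{i\phi_0}=\pm1$, and none of them lies in $\cB$. Nevanlinna's second main theorem for $e^{i\phi_0}$ and the values $0,\infty,1,-1$ gives
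\[
N^{*(2)}(r)-N^{*(1)}(r)\ge2T_{e^{i\phi_0}}(r)-S(r)=T_{\bu}(r)-S(r).
\]
As $N_{\cB}\le T_{\bu}+O(1)$ and $T_G=O(1)$, this proves (b).

\emph{Proof of} (c). Take $\bu=(1,t)$ and
\[
a_k=t\phi_{k+1}-\phi_k\quad(0\le k<M),\qquad a_M=-\phi_M.
\]
Let $\gamma$ be their greatest common divisor, and let $G=\gamma^{-1}\sum_ka_kx_0^{M-k}x_1^k$. As in (a), the form $G$ is square-free, \eqref{H} holds, and $T_G\le T_{\bu}+O(r)$. Here $d=M$, and $G(\bu)=-\phi_0/\gamma$. So $N^{*(1)}(r)=O(r)$, while $d\,T_{\bu}(r)=Mr^2/\pi+O(1)$. This proves (c). \qed

\begin{thebibliography}{99}

\bibitem{Ca} H.~Cartan, Sur les z\'eros des combinaisons lin\'eaires de $p$ fonctions holomorphes donn\'ees, \emph{Mathematica (Cluj)} \textbf{7} (1933), 5--31.

\bibitem{CZ} P.~Corvaja and U.~Zannier, Some cases of Vojta's conjecture on integral points over function fields, \emph{J. Algebraic Geom.} \textbf{17} (2008), 295--333.

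\bibitem{De} J.-P.~Demailly, Holomorphic Morse inequalities and the Green--Griffiths--Lang conjecture, \emph{Pure Appl. Math. Q.} \textbf{7} (2011), 1165--1207.

\bibitem{Fr} B.~Fristedt, The structure of random partitions of large integers, \emph{Trans. Amer. Math. Soc.} \textbf{337} (1993), 703--735.

\bibitem{GHX} B.~Guo, L.~Hou and S.-Y.~Xie, A sharp second main theorem for entire curves on surfaces, arXiv:2612.40979.

\bibitem{GSW} J.~Guo, C.-L.~Sun and J.~T.-Y.~Wang, A truncated second main theorem for algebraic tori with moving targets and applications, arXiv:2103.16087.

\bibitem{GW} J.~Guo and J.~T.-Y.~Wang, A complex case of Vojta's general abc conjecture and cases of Campana's orbifold conjecture, arXiv:2209.11434.

\bibitem{Ha} T.~E.~Harris, A lower bound for the critical probability in a certain percolation process, \emph{Proc. Cambridge Philos. Soc.} \textbf{56} (1960), 13--20.

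\bibitem{Ko} E.~R.~Kolchin, \emph{Differential algebra and algebraic groups}, Academic Press, New York, 1973.

\bibitem{LW} A.~Levin and J.~T.-Y.~Wang, Greatest common divisors of analytic functions and Nevanlinna theory on algebraic tori, \emph{J. Reine Angew. Math.} \textbf{767} (2020), 77--107.

\bibitem{NWY} J.~Noguchi, J.~Winkelmann and K.~Yamanoi, The second main theorem for holomorphic curves into semi-abelian varieties II, \emph{Forum Math.} \textbf{20} (2008), 469--503.

\bibitem{Ru} M.~Ru, \emph{Nevanlinna theory and its relation to Diophantine approximation}, World Scientific, River Edge, NJ, 2001.

\bibitem{RW} M.~Ru and J.~T.-Y.~Wang, Vojta's abc conjecture for entire curves in toric varieties highly ramified over the boundary, arXiv:2410.19395.

\bibitem{Vo} P.~Vojta, \emph{Diophantine approximations and value distribution theory}, Lecture Notes in Math. \textbf{1239}, Springer, Berlin, 1987.

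\bibitem{Vo2} P.~Vojta, Diophantine approximation and Nevanlinna theory, in \emph{Arithmetic geometry}, Lecture Notes in Math. \textbf{2009}, Springer, Berlin, 2011, 111--224.

\bibitem{Ya} K.~Yamanoi, The second main theorem for small functions and related problems, \emph{Acta Math.} \textbf{192} (2004), 225--294.

\end{thebibliography}
\end{document}
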